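\documentclass[10pt, a4paper, reqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Static metrics on non-K\"ahler surfaces]{Static metrics of the Hermitian curvature flow on non-K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of Streets and Tian of determining the static metrics of the Hermitian curvature flow, on compact complex surfaces which carry no K\"ahler metric. We construct an explicit static metric on every Hopf surface of class 1. We prove that these examples include every static metric which is Gauduchon, has constant Chern scalar curvature, or is preserved by a complex one-parameter group. Finally, we show that one Hopf surface can carry arbitrarily many inequivalent static metrics.
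\end{abstract}

\maketitle

\section{Introduction}

In \cite{ST}, Streets and Tian proposed a Hermitian counterpart of the Einstein--Hilbert functional. On a compact complex manifold $X$ of dimension $n$ it is
$$
\mathbb F(g)={\rm Vol}(g)^{\frac{1-n}{n}}\int_X \tr_g K(g)\,dV\,,\qquad K:=S-Q\,,
$$
where $S$ is the second Chern--Ricci tensor and $Q$ is a specific quadratic expression in the torsion, recalled in Section \ref{prel}. The associated parabolic equation $\partial_tg=-K(g)$ is the \emph{Hermitian curvature flow} (HCF). The critical points of $\mathbb F$ are called \emph{static metrics}. They are the solutions of
\begin{equation}\label{static}
K(g)=\lambda g\,,\qquad \lambda\in\R\,,
\end{equation}
so that they evolve under the HCF as $(1-\lambda t)g$. We call two metrics \emph{equivalent} if they differ by a biholomorphism and a constant factor.

A K\"ahler metric is static exactly when it is Einstein. Streets and Tian asked for a classification of static metrics, and raised the possibility that all of them are K\"ahler \cite[Sec.~1]{ST}. Locally homogeneous non-K\"ahler examples were found later, by Lafuente, Pujia and Vezzoni on quotients of complex semisimple Lie groups \cite{LPV}, and by Pediconi and Pujia on locally homogeneous Hopf surfaces \cite[Sec.~4.2]{PP}. As far as we know, the latter is the only example in the literature on a \emph{non-K\"ahler surface}, by which we mean a compact connected complex surface admitting no K\"ahler metric. Among the diagonal Hopf surfaces
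$$
H_{\alpha,\beta}:=\big(\C^2\setminus\{0\}\big)\big/\big\langle\diag(\alpha,\beta)\big\rangle\,,\qquad 0<|\alpha|,|\beta|<1\,,
$$
it covers only those with $|\alpha|=|\beta|$. \smallskip

We first solve the existence problem for all values of $\alpha$ and $\beta$. A Hopf surface is \emph{of class 1} if it is finitely covered by some $H_{\alpha,\beta}$. Each $H_{\alpha,\beta}$ carries a natural action of a $3$-torus $T^3$ by diagonal matrices.

\begin{thmint}\label{A}
Every Hopf surface of class 1 admits a static metric with $\lambda>0$. Up to equivalence, $H_{\alpha,\beta}$ has exactly one $T^3$-invariant static metric. It is induced by the metric $g_p$ of formula \eqref{gp}, where $p\in(0,1)$ is determined by
\begin{equation}\label{ratio}
\frac{p(2-p)}{1-p^2}=\frac{\log|\beta|}{\log|\alpha|}\,.
\end{equation}
If $|\alpha|\neq|\beta|$, this metric is neither locally homogeneous nor locally conformally K\"ahler.
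\end{thmint}

The metric $g_{1/2}$ is the one found in \cite{PP}. By Theorem \ref{A}, every Hopf surface of class 1 has a solution of the HCF which shrinks homothetically to a point in finite time. \smallskip

Next we classify static metrics under any one of three additional hypotheses. The first two involve no symmetry.

\begin{thmint}\label{B}
Let $g$ be a static metric on a non-K\"ahler surface $X$. Assume that one of the following holds:
\begin{enumerate}[i)]
\item $g$ is Gauduchon;
\item $g$ has constant Chern scalar curvature;
\item there is a holomorphic vector field $V\not\equiv0$ whose real and imaginary parts are Killing.
\end{enumerate}
Then $X$ is a Hopf surface of class 1, and the universal cover of $(X,g)$ is equivalent to $(\C^2\setminus\{0\},g_p)$ for some $p\in(0,1)$. In cases {\rm (i)} and {\rm (ii)} one has $p=\frac12$.
\end{thmint}

In particular, no such metric exists on a non-diagonal primary Hopf surface, or on a surface of class VII with $b_2>0$. Some hypothesis is necessary in Theorem \ref{B}, as our last result shows.

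\begin{thmint}\label{C}
For every $m\geq1$ there is $\alpha\in(0,1)$ such that $H_{\alpha,\alpha}$ carries $m$ pairwise inequivalent static metrics. They are ${\rm U}(2)$-invariant and locally conformally K\"ahler, and satisfy none of the conditions {\rm (i)--(iii)}.
\end{thmint}

These results do not amount to a full classification. In particular, we do not know whether a non-diagonal Hopf surface, or a surface of class VII with $b_2>0$, can carry a static metric which violates (i)--(iii). \smallskip

Theorem \ref{A} contrasts with what happens for two closely related equations. Gauduchon and Ivanov \cite{GI} proved that a non-K\"ahler surface on which $S$ is pointwise proportional to $g$ is a conformally flat Hopf surface, which forces $|\alpha|=|\beta|$. The same restriction holds for fixed points of the pluriclosed flow, and on the remaining diagonal Hopf surfaces one finds solitons instead, constructed by Streets \cite{S} and by Streets and Ustinovskiy \cite{SU}. Our construction uses the same symmetry reduction as these two papers, but for the HCF no soliton vector field is needed. The use of $c_1^2$ in Theorem \ref{B} is modelled on the treatment of static pluriclosed metrics in \cite{ST2}. The metrics of Theorem \ref{C} are analogues of the periodic solutions of the Yamabe equation on $S^1\times S^3$ (see \cite{Sch}). \smallskip

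Section \ref{prel} fixes the notation and collects some facts on Hermitian surfaces and Hopf surfaces. In Section \ref{tensor} we compute $K$ for two classes of symmetric metrics. Section \ref{main} contains the analysis of the resulting equations, an integral formula for $c_1^2$, and the proofs of the three theorems.

\section{Preliminaries}\label{prel}

\subsection{The HCF tensor of a surface} \hfill\par

Let $g$ be a Hermitian metric with fundamental form $\omega=\ii\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ and Chern connection $\nabla$. The curvature $\Omega_{k\bar l}=[\nabla_k,\nabla_{\bar l}]$ has the two traces
$$
S_{i\bar j}=g^{k\bar l}\Omega_{k\bar li\bar j}\,,\qquad \rho_{i\bar j}=-\partial_i\partial_{\bar j}\log\det g\,,
$$
and the torsion is $T_{ij\bar k}=\partial_ig_{j\bar k}-\partial_jg_{i\bar k}$. The Chern scalar curvature is $\tr_gS$. Repeated lower indices are summed in a unitary frame. Following \cite{ST}, we put $Q=\frac12Q^1-\frac14Q^2-\frac12Q^3+Q^4$, with
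$$
\begin{aligned}
Q^1_{i\bar j}&=T_{ik\bar l}T_{\bar j\bar kl}\,, & Q^2_{i\bar j}&=T_{kl\bar j}T_{\bar k\bar li}\,,\\
Q^3_{i\bar j}&=T_{ik\bar k}T_{\bar j\bar ll}\,, & Q^4_{i\bar j}&=\tfrac12\big(T_{lk\bar k}T_{\bar l\bar ji}+T_{\bar l\bar kk}T_{li\bar j}\big)\,.
\end{aligned}
$$
The tensor $K=S-Q$ does not change when $g$ is multiplied by a constant.

From now on the complex dimension is $2$. There is then a unique $(1,0)$-form $\eta$ with $\partial\omega=\eta\wedge\omega$, that is,
\begin{equation}\label{torsion}
T_{ij\bar k}=\eta_i\,g_{j\bar k}-\eta_j\,g_{i\bar k}\,.
\end{equation}
The Lee form of $g$ is $\eta+\bar\eta$, and $g$ is locally conformally K\"ahler if and only if this form is closed.

\begin{lemma}\label{Q}
On a Hermitian surface, $Q=|\eta|^2g-\eta\otimes\bar\eta$.
\end{lemma}

\begin{proof}
Choose a unitary frame in which $\eta=(t,0)$ with $t\geq0$. The only components of $T$ which can be non-zero are $T_{12\bar2}=-T_{21\bar2}=t$. Hence $Q^1=\diag(t^2,t^2)$, $Q^2=\diag(0,2t^2)$, $Q^3=\diag(t^2,0)$ and $Q^4=\diag(0,t^2)$, so that $Q=\diag(0,t^2)$.
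\end{proof}

We denote the first derivatives of $\eta$ by
$$
Y_{ki}:=\nabla_k\eta_i\,,\qquad N_{i\bar j}:=\nabla_{\bar j}\eta_i\,,\qquad N^*_{i\bar j}:=\overline{N_{j\bar i}}\,,\qquad \nu:=\tr_gN\,,\qquad \gamma:=\nu+|\eta|^2\,.
$$
We identify a tensor $A_{i\bar j}$ with the form $\ii A_{i\bar j}\,dz^i\wedge d\bar z^j$ and set $dV=\frac12\omega^2$. Then $N=-\ii\,\bar\partial\eta$, $N^*=\ii\,\partial\bar\eta$ and
\begin{equation}\label{wedge}
A\wedge B=\big(\tr A\,\tr B-\tr(AB)\big)\,dV\,.
\end{equation}
Differentiating $\partial\omega=\eta\wedge\omega$ gives $\ii\,\partial\bar\partial\omega=\gamma\,dV$. Thus $\gamma$ and $\nu$ are real, and $g$ is Gauduchon if and only if $\gamma=0$. The Bianchi identity gives $\rho_{i\bar j}-S_{i\bar j}=\nabla_{\bar k}T_{ki\bar j}+\nabla_iT_{\bar k\bar jk}$ (see \cite[Sec.~2]{ST}), which by \eqref{torsion} reads
\begin{equation}\label{Srho}
S=\rho+N+N^*-\nu g\,.
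\end{equation}
Finally, if $X$ is compact and $\xi$ is a $(1,0)$-form, Stokes' theorem for $\xi\wedge\omega$ gives
\begin{equation}\label{div}
\int_X\big(\nabla_{\bar k}\xi_k+\bar\eta_k\,\xi_k\big)\,dV=0\,,
\end{equation}
where $\bar\eta_k:=\overline{\eta_k}$. In particular $\int_X\gamma\,dV=0$.

\subsection{Hopf surfaces} \hfill\par

A Hopf surface is a compact complex surface with universal cover $W:=\C^2\setminus\{0\}$. By Hartogs' theorem, every automorphism $\delta$ of $W$ extends to an automorphism of $\C^2$ fixing the origin. We write $D\delta$ for its differential there. Let
$$
G_{\alpha,\beta}:=\big\{\diag(\alpha',\beta')\in{\rm GL}(2,\C)\,:\,\log|\alpha'|\log|\beta|=\log|\beta'|\log|\alpha|\big\}\,.
$$
The torus in Theorem \ref{A} is $T^3:=G_{\alpha,\beta}/\langle\diag(\alpha,\beta)\rangle$. We need the following standard fact.

\begin{lemma}\label{linear}
A Hopf surface finitely covered by $H_{\alpha,\beta}$ is biholomorphic to $W/\Gamma$, with $\Gamma\subset G_{\alpha,\beta}$ or $\Gamma\subset\R_{>0}\cdot{\rm U}(2)$.
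\end{lemma}

\begin{proof}
Some power $\delta_0=\diag(\alpha^k,\beta^k)$, $k\geq1$, generates a normal subgroup of finite index in the deck group $\Gamma$. Since $\delta_0$ and $\delta_0^{-1}$ have different eigenvalues, $\delta_0$ is central. Let $F$ be the average of the maps $(D\delta)^{-1}\circ\delta$ over $\Gamma/\langle\delta_0\rangle$. Then $F\circ\delta=D\delta\circ F$ for all $\delta\in\Gamma$, and $F$ is tangent to the identity at the origin. As $F$ commutes with the contraction $\delta_0$, it is an automorphism of $\C^2$. So we may assume that $\Gamma$ is linear.

If $\alpha^k\neq\beta^k$, every element of $\Gamma$ is diagonal and has a positive power in $\langle\delta_0\rangle$, hence lies in $G_{\alpha,\beta}$. If $\alpha^k=\beta^k$, the group $\{|\det\delta|^{-1/2}\delta:\delta\in\Gamma\}$ is relatively compact, hence conjugate to a subgroup of ${\rm U}(2)$.
\end{proof}

\section{The HCF tensor of symmetric metrics}\label{tensor}

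\subsection{Metrics with a complex Killing field} \hfill\par

We call a holomorphic vector field $V$ a \emph{complex Killing field} if its real and imaginary parts are Killing, that is, if
\begin{equation}\label{killing}
(\mathcal L_Vg)_{i\bar j}=g_{k\bar j}\nabla_iV^k+V^kT_{ki\bar j}=0\,.
\end{equation}
Together with $\nabla_{\bar i}V=0$, this says that $V$ is parallel for a linear connection. On a connected surface, a non-trivial complex Killing field therefore has no zeros.

Choose local holomorphic coordinates $(z,w)$ with $V=\partial_w$. Writing $|\xi|^2$ for the tensor $\xi\otimes\bar\xi$ in formulas for metrics, we have
\begin{equation}\label{ansatz}
g=a\,|dz|^2+c\,|\zeta|^2\,,\qquad \zeta:=dw+f\,dz\,,
\end{equation}
where the functions $a>0$, $c>0$ and $f$ depend only on $z$ and $\bar z$. Here $c=g(V,\bar V)$, and $a|dz|^2$ is the metric induced on the local leaf space of $V$. We set
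$$
\Delta:=a^{-1}\partial_z\partial_{\bar z}\,,\qquad \phi:=a^{-1}f_{\bar z}\,.
$$

\begin{prop}\label{reduction}
The metric \eqref{ansatz} has $\eta=\partial\log c-c\bar\phi\,\zeta$. It satisfies $K=\lambda g$ if and only if
\begin{equation}\label{system}
(c^2\phi)_z=0\,,\qquad \Delta c=-\lambda c+c^2|\phi|^2\,,\qquad -\Delta\log a=\lambda+2c|\phi|^2\,.
\end{equation}
\end{prop}

\begin{proof}
The fields $E:=\partial_z-f\partial_w$ and $V$ are orthogonal, with squared norms $a$ and $c$. Since $\nabla^{0,1}=\bar\partial$ and $\nabla g=0$,
$$
\nabla_{\bar z}V=0\,,\qquad \nabla_{\bar z}E=-a\phi\,V\,,\qquad \nabla_zV=\frac{c_z}{c}\,V+c\bar\phi\,E\,,\qquad \nabla_zE=\frac{a_z}{a}\,E\,.
$$
The metric does not depend on $w$ and $g^{z\bar z}=a^{-1}$, so $S$ corresponds to the endomorphism $a^{-1}[\nabla_z,\nabla_{\bar z}]$. This yields
$$
\frac{S(V,\bar V)}{c}=-\Delta\log c+c|\phi|^2\,,\qquad \frac{S(E,\bar E)}{a}=-\Delta\log a-c|\phi|^2\,,\qquad S(E,\bar V)=-(c\phi)_z\,.
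$$
The torsion is $T(E,V)=T(\partial_z,\partial_w)=\nabla_zV$. By \eqref{torsion} it also equals $\eta(E)V-\eta(V)E$, so $\eta(E)=c_z/c$ and $\eta(V)=-c\bar\phi$. Lemma \ref{Q} now gives
$$
\frac{Q(V,\bar V)}{c}=\frac{|c_z|^2}{ac^2}\,,\qquad \frac{Q(E,\bar E)}{a}=c|\phi|^2\,,\qquad Q(E,\bar V)=c_z\phi\,.
$$
Therefore
$$
K(V,\bar V)=-\Delta c+c^2|\phi|^2\,,\qquad \frac{K(E,\bar E)}{a}=-\Delta\log a-2c|\phi|^2\,,\qquad K(E,\bar V)=-\frac{(c^2\phi)_z}{c}\,,
$$
and the claim follows.
\end{proof}

\subsection{${\rm U}(2)$-invariant metrics} \hfill\par

On $W$ let $r:=\log(|z_1|^2+|z_2|^2)$, $\Sigma:=\ii\,\partial r\wedge\bar\partial r$ and $\Phi:=\ii\,\partial\bar\partial r$. We consider the metrics
\begin{equation}\label{radial}
\omega=x(r)\,\Sigma+y(r)\,\Phi\,,\qquad x,y>0\,.
\end{equation}

\begin{prop}\label{radialK}
Let $u:=(y'-x)/y$ and $\ell:=\log x$. The metric \eqref{radial} is locally conformally K\"ahler and has
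\begin{equation}\label{radialeta}
\eta=u\,\partial r\,,\qquad |\eta|^2=u^2/x\,,\qquad N=N^*=u'\,\Sigma+u\,\Phi\,.
\end{equation}
It satisfies $K=2g$ if and only if
\begin{equation}\label{ode}
\ell''=-\frac{x}{y}\,\ell'+\frac{x^2}{y^2}-2x\,,\qquad y''=\frac xy\,y'+2x-\frac{2x^2}{y}-2xy\,.
\end{equation}
\end{prop}

\begin{proof}
From $\partial\Sigma=-\partial r\wedge\Phi$ we get $\partial\omega=(y'-x)\,\partial r\wedge\Phi$. This gives \eqref{radialeta}, and the Lee form $u\,dr$ is closed. Moreover $\det g=xye^{-2r}$, so
$$
\rho=-(\log xy)''\,\Sigma+\big(2-(\log xy)'\big)\Phi\,,\qquad \nu=\frac{u'}x+\frac uy\,,\qquad Q=\frac{u^2y}{x}\,\Phi\,.
$$
Inserting these expressions in \eqref{Srho}, we obtain
$$
K=\Big(-\ell''-\frac{x'}{y}+\frac{x^2}{y^2}\Big)\Sigma+\Big(2-\frac{2x}{y}+\frac{y'}{y}-\frac{y''}{x}\Big)\Phi\,,
$$
which gives \eqref{ode}.
\end{proof}

\section{Static metrics on non-K\"ahler surfaces}\label{main}

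\subsection{The metrics $g_p$} \hfill\par

Fix $p\in(0,1)$ and put $q:=1-p$. For $s\in[0,1]$ let $c:=p(1-s)+qs$. The function
$$
\Theta(s):=\frac{p}{1+p}\log\frac{s}{1+c}-\frac{q}{1+q}\log\frac{1-s}{1+c}\qquad\text{satisfies}\qquad \Theta'(s)=\frac{c}{s(1-s)(1+c)}\,,
$$
and is a diffeomorphism from $(0,1)$ onto $\R$. We regard $s$ and $c$ as functions on $(\C^*)^2$ by requiring
\begin{equation}\label{defs}
\Theta(s)=\frac{p}{1+p}\log|z_1|^2-\frac{q}{1+q}\log|z_2|^2\,.
\end{equation}
With $\vartheta_1:=\frac{dz_1}{(1+p)z_1}$ and $\vartheta_2:=\frac{dz_2}{(1+q)z_2}$, we define
\begin{equation}\label{gp}
g_p:=\frac{s(1-s)(1+c)}{c}\,\big|p\,\vartheta_1-q\,\vartheta_2\big|^2+\frac{pq}{c}\,\big|s\,\vartheta_1+(1-s)\vartheta_2\big|^2\,.
\end{equation}
Exchanging $z_1$ and $z_2$ takes $g_p$ to $g_{1-p}$. For $p=\frac12$ we have $s=|z_1|^2e^{-r}$, and the fundamental form is
\begin{equation}\label{round}
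\omega_{1/2}=\tfrac29\,\Sigma+\tfrac13\,\Phi\,,
\end{equation}
which is invariant under $\R_{>0}\cdot{\rm U}(2)$.

\begin{prop}\label{existence}
The tensor $g_p$ extends to a Hermitian metric on $W$ with $K(g_p)=2g_p$. It is invariant under $G_{\alpha,\beta}$ whenever \eqref{ratio} holds. If $p\neq\frac12$, then $|\eta|^2$ is not constant and $\partial\eta\not\equiv0$.
\end{prop}

\begin{proof}
Put $b:=\frac{q(1+p)}{p(1+q)}$. Equation \eqref{defs} can be written as
$$
\frac{s}{1+c}\Big(\frac{1+c}{1-s}\Big)^{b}=|z_1|^2|z_2|^{-2b}\,.
$$
The left side is smooth near $s=0$ and has a simple zero there. Near a point of $W$ with $z_1=0$ we thus have $s=v|z_1|^2$, with $v$ smooth and positive. Hence
$$
s\,\vartheta_1=\frac{v\,\bar z_1}{1+p}\,dz_1\qquad\text{and}\qquad s\,\big|p\,\vartheta_1-q\,\vartheta_2\big|^2=v\,\Big|\frac{p}{1+p}\,dz_1-qz_1\vartheta_2\Big|^2
$$
are smooth. Along $z_1=0$ the tensor $g_p$ is a positive combination of $|dz_1|^2$ and $|dz_2|^2$. The other axis is treated symmetrically, so $g_p$ is a metric on $W$.

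Condition \eqref{ratio} says that $\frac p{1+p}\log|\alpha|=\frac q{1+q}\log|\beta|$. In that case $G_{\alpha,\beta}$ preserves $s$, $\vartheta_1$ and $\vartheta_2$, and hence $g_p$.

Let $\kappa:=\sqrt{pq}$. On $(\C^*)^2$ we use the local coordinates
\begin{equation}\label{coords}
z=\frac{p}{1+p}\log z_1-\frac{q}{1+q}\log z_2\,,\qquad w=\frac{\kappa}{p(1+q)}\log z_2\,.
\end{equation}
Since $s\vartheta_1+(1-s)\vartheta_2=\frac sp\,dz+\frac cp\,\vartheta_2$, the metric $g_p$ has the form \eqref{ansatz}, with the same function $c$ and with
\begin{equation}\label{data}
\Theta(s)=z+\bar z\,,\qquad a=\frac{s(1-s)(1+c)}{c}\,,\qquad f=\frac{\kappa s}{pc}\,.
\end{equation}
Thus $s_z=s_{\bar z}=a$, and consequently
$$
\phi=\frac{df}{ds}=\frac{\kappa}{c^2}\,,\qquad \Delta c=(q-p)\frac{da}{ds}\,,\qquad \Delta\log a=\frac{d^2a}{ds^2}\,.
$$
Now
\begin{equation}\label{cubic}
(q-p)^2a=\frac{(c-p)(q-c)(1+c)}{c}=1-pq-c^2-\frac{\kappa^2}{c}\,.
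\end{equation}
For $p\neq q$, differentiating \eqref{cubic} in $s$ gives
$$
\Delta c=-2c+\frac{\kappa^2}{c^2}\,,\qquad -\Delta\log a=2+\frac{2\kappa^2}{c^3}\,,
$$
and these identities extend to $p=q$ by continuity. So \eqref{system} holds with $\lambda=2$, and $K=2g_p$ on $(\C^*)^2$, hence on $W$.

Finally, $\eta=\partial\log c-\kappa c^{-1}\zeta$ and $\partial\zeta=0$. Using \eqref{cubic}, we find
$$
|\eta|^2=\frac{1-pq}{c^2}-1\,,\qquad \partial\eta=\frac{\kappa}{c^2}\,\partial c\wedge\zeta\,.
$$
The last claim follows, since $c$ is not constant when $p\neq\frac12$.
\end{proof}

In the coordinates \eqref{coords}, the complex Killing field $\partial_w$ is
$$
V_p:=\kappa^{-1}\big(q(1+p)\,z_1\partial_{z_1}+p(1+q)\,z_2\partial_{z_2}\big)\,.
$$

\subsection{Static metrics with a complex Killing field} \hfill\par

The main step in the next proof is the vanishing of a holomorphic quadratic differential, as in Hopf's classical argument for spheres of constant mean curvature.

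\begin{prop}\label{rigid}
Let $g$ be a static metric on a non-K\"ahler surface $X$, and let $V\not\equiv0$ be a complex Killing field. Then $\lambda>0$. After multiplying $g$ and $V$ by constants, the universal cover of $(X,g,V)$ is isomorphic to $(W,g_p,V_p)$ for some $p$, and $p=\frac12$ if and only if $|V|$ is constant. The deck group consists of diagonal matrices preserving $s$ if $p\neq\frac12$, and lies in $\R_{>0}\cdot{\rm U}(2)$ if $p=\frac12$. In particular, $X$ is a Hopf surface of class 1.
\end{prop}

\begin{proof}
We write $g$ locally as in \eqref{ansatz}. The functions $c=g(V,\bar V)$ and $c^2\bar\phi=-c\,\eta(V)$ are globally defined, and the second is holomorphic by \eqref{system}. It is therefore a constant $\kappa$. If $\kappa=0$, then $\eta=\partial\log c$ and $c^{-1}g$ is K\"ahler, which is excluded. Multiplying $V$ by a unit complex number, we may assume $\kappa>0$. The system \eqref{system} becomes
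\begin{equation}\label{system2}
\Delta c=-\lambda c+\frac{\kappa^2}{c^2}\,,\qquad -\Delta\log a=\lambda+\frac{2\kappa^2}{c^3}\,.
\end{equation}
At a maximum of $c$, the first equation shows that $\lambda>0$. We rescale $g$ so that $\lambda=2$.

Let $h:=a\,(c_z/a)_z$, so that $h\,dz^2$ is the $(2,0)$-part of the Hessian of $c$ on the local leaf space. The function $|h|^2/a^2$ is globally defined on $X$. By \eqref{system2},
$$
h_{\bar z}=a\big((\Delta c)_z-c_z\,\Delta\log a\big)=0\,.
$$
Where $h\neq0$ we thus have $\Delta\log(|h|^2/a^2)=-2\Delta\log a>0$. So $|h|^2/a^2$ has no positive maximum, and $h=0$. Equivalently, the vector field $a^{-1}c_{\bar z}\,\partial_z$ on the local leaf space is holomorphic. \smallskip

Suppose first that $c$ is not constant, and let $p<q$ be its minimum and maximum. Multiplying $V$ by a positive constant, we arrange that $p+q=1$. Since $h=0$, the global function $A:=|c_z|^2/a$ satisfies $A_z=c_z\,\Delta c$. By \eqref{system2},
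$$
A=C-c^2-\kappa^2/c
$$
for some constant $C$. As $A$ vanishes at the extrema of $c$, the cubic $t^3-Ct+\kappa^2$ has roots $p$, $q$ and $-p-q=-1$. Hence $\kappa^2=pq$ and $C=1-pq$. Near a point where $dc\neq0$, choose $z$ so that the holomorphic field $a^{-1}c_{\bar z}\,\partial_z$ equals $(q-p)\partial_z$. Then $s:=(c-p)/(q-p)$ satisfies $s_z=s_{\bar z}=a$, and $(q-p)^2a=A$. Comparing with \eqref{cubic}, we see that the first two equations in \eqref{data} hold after a translation of $z$.

Suppose now that $c$ is constant. We normalize $V$ so that $c=\frac12$, and put $p=q=\frac12$. By \eqref{system2}, $\kappa=\frac12$ and $-\Delta\log a=6$. Conformal metrics with the same constant curvature are locally holomorphically isometric, so we can again choose $z$ such that $a$ is given by \eqref{data}.

In both cases $f_{\bar z}=a\kappa/c^2$, so $f-\kappa s/(pc)$ is holomorphic. Adding a primitive of this function to $w$, we obtain the last equation in \eqref{data}. Thus an open subset of $(X,g,V)$ is isomorphic to an open subset of $(W,g_p,V_p)$. \smallskip

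In holomorphic coordinates, \eqref{static} is an analytic elliptic system with principal part $-g^{k\bar l}\partial_k\partial_{\bar l}g_{i\bar j}$. Its smooth solutions are therefore real analytic \cite{Mo}. The metric $g_p$ is complete, since it has compact quotients. An isometry between connected open subsets of two complete, simply connected, analytic Riemannian manifolds extends to a global isometry \cite[Ch.~VI, Cor.~6.4]{KN}. In our case the extension is holomorphic and takes $V$ to $V_p$, by analyticity.

Let $\delta=(\delta_1,\delta_2)$ be a deck transformation, extended to $\C^2$. Since it preserves $V_p$, each $\delta_j$ is a weighted homogeneous polynomial of the same weight as $z_j$. If $p\neq\frac12$, then $\delta$ preserves $c$, hence $s$, hence each of the axes $\{s=0\}$ and $\{s=1\}$. So $z_j$ divides $\delta_j$, and $\delta$ is a diagonal matrix. If $p=\frac12$, then $\delta$ is linear and preserves the Fubini--Study metric on the leaf space $\C P^1$, so $\delta\in\R_{>0}\cdot{\rm U}(2)$. As $X$ is compact, some deck transformation is not unitary. This transformation or its inverse is a diagonalizable contraction, so $X$ is finitely covered by a diagonal Hopf surface.
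\end{proof}

\subsection{An integral formula} \hfill\par

In this subsection no symmetry is assumed. We define $|\partial\eta|^2$ by $\partial\eta\wedge\overline{\partial\eta}=|\partial\eta|^2\,dV$, and omit $dV$ from integrals of functions.

\begin{prop}\label{integral}
Every static metric on a compact complex surface $X$ satisfies
\begin{equation}\label{c1}
2\pi^2c_1^2(X)+2\int_X\gamma\,|\eta|^2=\int_X\Big((\lambda+\nu)^2+\gamma^2+|Y|^2+2|\partial\eta|^2\Big)\,.
\end{equation}
\end{prop}

\begin{proof}
The closed real form $\varrho:=\rho-\ii\,d\eta+\ii\,d\bar\eta$ represents $2\pi c_1(X)$. Its $(2,0)$-part is $-\ii\,\partial\eta$. By \eqref{Srho}, Lemma \ref{Q} and \eqref{static}, its $(1,1)$-part is
$$
S+\nu g=(\lambda+\gamma)g-\eta\otimes\bar\eta\,,
$$
with eigenvalues $\lambda+\gamma$ and $\lambda+\nu$. Put
$$
\sigma:={\rm Re}\big(\bar\eta_iN_{i\bar k}\eta_k\big)\,,\qquad \tau:={\rm Re}\big(\bar\eta_k\bar\eta_iY_{ki}\big)\,.
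$$
We integrate $\varrho\wedge\varrho$ and the exact forms $d\eta\wedge d\bar\eta$ and $\varrho\wedge\ii\,d\bar\eta$. Using \eqref{wedge} and taking real parts, we get
\begin{align}
2\pi^2c_1^2(X)&=\int_X\big((\lambda+\gamma)(\lambda+\nu)+|\partial\eta|^2\big)\,,\label{I1}\\
\int_X|N|^2&=\int_X\big(\nu^2+|\partial\eta|^2\big)\,,\label{I2}\\
\int_X\sigma&=-\int_X\big(\nu(\lambda+\nu)+|\partial\eta|^2\big)\,.\label{I3}
\end{align}
Next we apply \eqref{div} to $\xi_k=\bar\eta_iY_{ki}$, to $\xi_k=\eta_i\overline{N_{i\bar k}}$ and to $\xi_k=|\eta|^2\eta_k$. The real parts of the resulting identities are
\begin{gather*}
\int_X\big(|Y|^2+\tau+{\rm Re}(\bar\eta_i\nabla_{\bar k}\nabla_k\eta_i)\big)=0\,,\qquad
\int_X\big(|N|^2+\sigma+{\rm Re}(\bar\eta_i\nabla_k\nabla_{\bar k}\eta_i)\big)=0\,,\\
\int_X\big(\gamma|\eta|^2+\sigma+\tau\big)=0\,.
\end{gather*}
Since $Q_{i\bar j}\eta_j=0$, the Ricci identity reads
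$$
\nabla_{\bar k}\nabla_k\eta_i-\nabla_k\nabla_{\bar k}\eta_i=S_{i\bar j}\eta_j=\lambda\eta_i\,.
$$
Combining the last four equations with $\int_X|\eta|^2=-\int_X\nu$, we obtain
$$
\int_X|Y|^2=\int_X\big(|N|^2+2\sigma+\gamma|\eta|^2+\lambda\nu\big)\,.
$$
By \eqref{I2} and \eqref{I3} this becomes
$$
0=\int_X\big(|Y|^2+|\partial\eta|^2+\nu(\lambda+\nu)-\gamma|\eta|^2\big)\,.
$$
Adding this identity to \eqref{I1} gives
$$
2\pi^2c_1^2(X)=\int_X\Big((\lambda+\nu)^2+\gamma\big(\lambda+\nu-|\eta|^2\big)+|Y|^2+2|\partial\eta|^2\Big)\,.
$$
This is \eqref{c1}, because $\nu-|\eta|^2=\gamma-2|\eta|^2$ and $\int_X\gamma=0$.
\end{proof}

\begin{prop}\label{gauduchon}
Let $g$ be a static metric on a non-K\"ahler surface $X$. If $g$ is Gauduchon, or if $|\eta|^2$ is constant, then $|\eta|^2=\lambda>0$ and $N=-Q$. Moreover, $V^i:=g^{i\bar j}\overline{\eta_j}$ is a complex Killing field of constant non-zero length.
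\end{prop}

\begin{proof}
A compact surface with $c_1^2>0$ is projective \cite[Ch.~IV, Thm.~6.2]{BHPV}, so $c_1^2(X)\leq0$. Either hypothesis gives $\int_X\gamma|\eta|^2=0$. By \eqref{c1},
$$
\gamma=0\,,\qquad \nu=-\lambda\,,\qquad Y=0\,,\qquad \partial\eta=0\,.
$$
Thus $|\eta|^2=\lambda$, and this constant is positive because $g$ is not K\"ahler. The condition $Y=0$ says that $V$ is holomorphic.

Differentiating $|\eta|^2=\lambda$ gives $\bar\eta_iN_{i\bar k}=0$. In a unitary frame with $\eta=(\sqrt\lambda,0)$ we therefore have $N_{1\bar1}=N_{1\bar2}=0$ and $N_{2\bar2}=\nu$. Hence $|N|^2-\nu^2=|N_{2\bar1}|^2$, and this function vanishes by \eqref{I2}. So $N=\diag(0,-\lambda)=-Q$. Finally, \eqref{torsion} and \eqref{killing} give $\mathcal L_Vg=N^*+Q=0$.
\end{proof}

\subsection{Periodic solutions} \hfill\par

We use Lyapunov's centre theorem in the following form \cite[Thm.~9.2.1]{MHO}. Suppose that the linearization of a smooth Hamiltonian system at an equilibrium has simple eigenvalues $\pm\ii\,\varpi$ with $\varpi>0$, and no other eigenvalue in $\ii\,\varpi\,\mathbb Z$. Then there is a family of non-constant periodic solutions, indexed by $\varepsilon\in(0,\varepsilon_0)$, whose periods $L(\varepsilon)$ depend continuously on $\varepsilon$ and which converge uniformly to the equilibrium as $\varepsilon\to0$.

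\begin{prop}\label{periodic}
The system \eqref{ode} has a sequence of non-constant periodic solutions, with pairwise commensurable periods, which converges in $C^1(\R)$ to the constant solution $(x,y)=(\frac29,\frac13)$.
\end{prop}

\begin{proof}
With $x=e^\ell$, equations \eqref{ode} are the Euler--Lagrange equations of
$$
\ell'y'+\frac xy\,y'+2x-\frac{x^2}{y}-2xy\,.
$$
The Hessian of this Lagrangian in the velocities is constant and non-degenerate, so the Legendre transform turns \eqref{ode} into a Hamiltonian system.

The point $(x,y)=(\frac29,\frac13)$ is an equilibrium. If $\xi_1$ and $\xi_2$ are the variations of $\log x$ and $\log y$, the linearized system is
$$
\xi_1''=-\tfrac23\,\xi_1'+\tfrac49\,\xi_1-\tfrac89\,\xi_2\,,\qquad \xi_2''=\tfrac23\,\xi_2'-\tfrac89\,\xi_1+\tfrac49\,\xi_2\,.
$$
Its eigenvalues are the numbers $\frac23\mu$ with
$$
(\mu^2+\mu-1)(\mu^2-\mu-1)-4=\mu^4-3\mu^2-3=0\,,
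$$
that is, with $\mu^2=\frac12(3\pm\sqrt{21})$. They form one non-zero real pair and one non-zero imaginary pair, so Lyapunov's theorem applies.

If $L$ is constant on some interval $(0,\varepsilon_1)$, we take any sequence $\varepsilon_j\to0$ in that interval. Otherwise, by continuity, $L$ takes a rational value on every interval $(0,\varepsilon_1)$, and we choose $\varepsilon_j\to0$ with $L(\varepsilon_j)\in\mathbb Q$.
\end{proof}

It remains to assemble the three theorems.

\begin{proof}[Proof of Theorem \ref{A}]
The left side of \eqref{ratio} increases from $0$ to $+\infty$ on $(0,1)$, so \eqref{ratio} has a unique solution $p$. It equals $\frac12$ exactly when $|\alpha|=|\beta|$. By Proposition \ref{existence} and \eqref{round}, each of the groups $G_{\alpha,\beta}$ and $\R_{>0}\cdot{\rm U}(2)$ preserves a metric on $W$ with $K=2g$. Existence now follows from Lemma \ref{linear}. If $|\alpha|\neq|\beta|$, then $|\eta|^2$ is not constant and the Lee form is not closed, again by Proposition \ref{existence}.

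Let $g$ be any $T^3$-invariant static metric on $H_{\alpha,\beta}$. The complex flow of $V_p$ lies in $G_{\alpha,\beta}$, so $V_p$ is a complex Killing field for $g$. By Proposition \ref{rigid}, an automorphism $F$ of $W$ takes a constant multiple of the lift of $g$ to some $g_{p'}$. If $p'=\frac12$, we may compose $F$ with a unitary map. In all cases we can thus assume that $F\circ\diag(\alpha,\beta)\circ F^{-1}$ is a diagonal matrix preserving the function $s$ associated with $p'$. Differentiating at the origin shows that its entries are $\alpha$ and $\beta$. After exchanging the coordinates if necessary, which replaces $p'$ by $1-p'$, it equals $\diag(\alpha,\beta)$. Then $p'$ solves \eqref{ratio}, so $p'=p$, and $F$ descends to $H_{\alpha,\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Case (iii) is Proposition \ref{rigid}. By Lemma \ref{Q}, the Chern scalar curvature of a static metric is $2\lambda+|\eta|^2$. In cases (i) and (ii), Proposition \ref{gauduchon} therefore provides a complex Killing field of constant non-zero length, and Proposition \ref{rigid} applies with $p=\frac12$.
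\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{radialK}, a solution of \eqref{ode} with period $L$ defines a ${\rm U}(2)$-invariant, locally conformally K\"ahler static metric with $\lambda=2$ on $H_{\alpha,\alpha}$, where $\alpha=e^{-L/2}$.

Suppose that such a metric has constant $|\eta|^2$. Then Proposition \ref{gauduchon} and \eqref{radialeta} give $u'=0$, $u=-2y$ and $u^2=2x$, so the solution is constant. Hence, for the solutions of Proposition \ref{periodic}, the numbers $\max|\eta|^2-\min|\eta|^2$ are positive. They tend to zero, so we can select $m$ solutions for which they are distinct. These solutions have a common period, and so define $m$ static metrics on the same surface $H_{\alpha,\alpha}$. All of them have $\lambda=2$, so an equivalence between two of them would be a holomorphic isometry and would preserve $|\eta|^2$. They are therefore pairwise inequivalent.

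If one of these metrics satisfied (i), (ii) or (iii), its universal cover would be equivalent to some $(W,g_p)$ by Theorem \ref{B}. Its Lee form is closed, so $p=\frac12$ and $|\eta|^2$ would be constant, a contradiction.
\end{proof}

\end{document}
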